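\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Proper basins of full measure]{Automorphisms of $\C^k$ with a proper basin of attraction of full measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32H50; Secondary 37F80, 32M17, 37F35}
\keywords{Basins of attraction; Fatou--Bieberbach domains; Julia sets; Lebesgue measure}

\begin{abstract}
We show that, for every $k\ge 2$, the basin of an attracting fixed point of an automorphism of $\C^k$ can contain Lebesgue almost every point without being the whole space. The examples are explicit: in $\C^2$ one can take $(z,w)\mapsto (w,\lambda ze^{w})$ with $\lambda>0$ small. The complement of the basin is the Julia set, and it has Hausdorff dimension $2k$.
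\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $F$ be a holomorphic automorphism of $\C^k$, $k\ge 2$. A point belongs to the {\sl Fatou set} of $F$ if, near that point, the iterates of $F$ form a normal family of maps into the one-point compactification of $\C^k$. The remaining points form the {\sl Julia set}.

Suppose that $F$ fixes a point $p$ and that the eigenvalues of $dF_p$ lie in the open unit disc. The points whose orbits tend to $p$ form a component $\Omega$ of the Fatou set, the {\sl basin of attraction} of $p$. We call $\Omega$ {\sl proper} if $\Omega\neq\C^k$, and we say that it has {\sl full measure} if $\C^k\setminus\Omega$ is a Lebesgue null set. Every basin is biholomorphic to $\C^k$ (see \cite{St} and \cite{RR}), so a proper basin is a Fatou--Bieberbach domain. We are concerned with how large a proper basin can be.

For polynomial automorphisms of $\C^2$, a proper basin is never dense. Indeed, by the classification of S.~Friedland and J.~Milnor \cite{FM}, such a map is conjugate to a composition of H\'enon maps, and so an open set of orbits tends to infinity. Dense Fatou--Bieberbach domains go back to J.-P.~Rosay and W.~Rudin \cite{RR}, and E.~F.~Wold \cite{Wo} obtained one as the basin of a \emph{sequence} of automorphisms. Building on work of J.~E.~Forn\ae ss and N.~Sibony \cite{FS}, H.~Peters, L.~Vivas and Wold \cite{PVW} showed that a generic volume preserving automorphism has a saddle point with a dense stable manifold.

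Whether a single automorphism can have a dense proper basin remained open until the recent work of L.~Arosio, A.~M.~Benini, Forn\ae ss and Peters \cite{ABFP}. They consider the automorphisms of $\C^2$ that preserve both coordinate axes and the form
\[
\omega:=\frac{dz\wedge dw}{zw},
\]
and prove that, among those with a given contracting differential at the origin, the generic one has a dense proper basin. Their proof uses the Baire category theorem. It does not exhibit a particular map, and it does not bound the volume of the complement of the basin. To our knowledge, it was not known whether a proper basin can have full measure.

\smallskip
Our main theorem answers this question in every dimension.

\begin{theorem}\label{main}
For every $k\ge 2$, there are holomorphic automorphisms of $\C^k$ with a proper basin of attraction of full measure.
\end{theorem}

It follows from an explicit statement in dimension two.

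\begin{theorem}\label{explicit}
Let $d\ge 1$ be an integer, and let $\lambda\in\C$ be such that $\lambda^d$ is real and $0<\lambda^d\le 10^{-100}$. Let $\Omega$ be the basin of attraction of the origin for the automorphism
\begin{equation}\label{Fd}
F(z,w)=\big(w,\ \lambda z\,e^{w^d}\big).
\end{equation}
Then:
\begin{enumerate}
\item $\Omega$ is proper, and it is the whole Fatou set of $F$;
\item the Julia set $\C^2\setminus\Omega$ has Lebesgue measure zero;
\item the Julia set has Hausdorff dimension $4$.
\end{enumerate}
\end{theorem}

Every $\lambda$ with $0<|\lambda|<1$ whose argument is a rational multiple of $\pi$ is allowed, for a suitable $d$. For instance, one can take $\lambda=1/2$ and $d=333$. We have not tried to optimize the constant $10^{-100}$. The linearizing map of the basin gives the following consequence.

\begin{corollary}\label{torus}
There is an injective holomorphic map $\Phi\colon(\C^*)^2\to(\C^*)^2$ with $\Phi^*\omega=\omega$ which omits a non-empty set of measure zero.
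\end{corollary}

Theorem \ref{explicit} is a two-dimensional counterpart of a result on the exponential family: when $\lambda e^z$ has an attracting fixed point, its Julia set has zero area and Hausdorff dimension $2$ (see C.~McMullen \cite{Mc}, and also A.~Eremenko and M.~Lyubich \cite{EL} for the area).

The idea of looking among maps that preserve the axes and $\omega$ is taken from \cite{ABFP}; the second iterate of \eqref{Fd} belongs to their class. We use no perturbation argument, however. The density argument in Section \ref{volume} and the nested construction in Section \ref{dimension} follow the one-variable methods of \cite{EL} and \cite{Mc}, and our derivative estimate is a form of Worpitzky's bound for continued fractions (see \cite{Wa}). The new point, which makes these methods available in $\C^2$, is that an orbit outside the basin visits the region where the derivative estimate fails only finitely many times.

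We do not know whether the conclusion of Theorem \ref{main} holds for the generic maps of \cite{ABFP}, nor whether the complement of a proper basin can have Hausdorff dimension less than $2k$.

\section{Outline of the proof in dimension 2}

Taking $d$-th powers reduces Theorem \ref{explicit} to the case $d=1$. An orbit is then a sequence of pairs $(v_n,v_{n+1})$ with
\[
v_{n+1}=\lambda v_{n-1}e^{v_n}.
\]
In logarithmic coordinates $v_n=e^{x_n}$, a tangent vector is transported by the rule
\[
x_{n+1}'=x_{n-1}'+v_n\,x_n'.
\]
The two terms on the right can cancel. This is the main difficulty: a single $v_n$ may be very small on an orbit that does not converge to the origin. The quantity which controls the cancellation is the product $u_n=v_nv_{n+1}$. As long as $|u_n|$ stays large, the second term dominates.

In Section \ref{trap} we study the region $\{|zw|\le 100\}$, which is unbounded and contains both axes. We find in it a set $T$ contained in the basin, and a set $E$ whose points escape to infinity under \emph{backward} iteration. A forward orbit meets $E$ only finitely often, and we deduce that every orbit outside the basin eventually satisfies $|u_n|>100$.

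In Section \ref{branches} we restrict $x_{n+1}$ to a line $\{z\}\times\C^*$. Along an orbit with all $|u_j|>100$, and at a time when $|v_n|\ge 100$, it has an inverse branch on a disc of radius $10$. On such a disc the argument of $v_{n+1}$ takes every value. In Section \ref{volume} we show that, for infinitely many $n$, the part of the disc where $v_{n+1}$ is nearly negative real is sent into $T$. This produces holes of definite relative size at arbitrarily small scales, and the Lebesgue density theorem gives measure zero.

The part where $v_{n+1}$ is nearly positive real is used in Section \ref{dimension} to build a set of escaping points of full dimension. The proofs are assembled in the last two sections.

\section*{Notations and conventions in $\C^2$}

In Sections \ref{trap}--\ref{dimension} we fix a real number $0<\lambda\le 10^{-100}$ and let
\[
F(z,w):=(w,\lambda ze^{w}).
\]
This is an automorphism, with inverse $(z,w)\mapsto(\lambda^{-1}we^{-z},z)$, and the eigenvalues of $dF_0$ are $\pm\sqrt\lambda$. We denote by $\Omega$ the basin of the origin and set $J:=\C^2\setminus\Omega$. The closed set $J$ is completely invariant. It does not meet the axes, on which $F^2$ is multiplication by $\lambda$.

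For $p\in\C^2$ and $n\ge 0$ we write
\[
F^n(p)=(v_n,v_{n+1}),\qquad u_n:=v_nv_{n+1}.
\]
Thus $v_{n+2}=\lambda v_ne^{v_{n+1}}$ and $u_{n+1}=\lambda u_ne^{v_{n+1}}$.

We shall use that $\lambda e^{200}<10^{-13}$, that $e^{-s}\le \min\{1/s,\,2/s^2\}$ for $s>0$, and that
\[
|e^{v}-1|=\Big|v\int_0^1e^{sv}\,ds\Big|\le |v|\max\{1,e^{\Re v}\},\qquad v\in\C.
\]
We denote by $D(\zeta,r)$ the open disc of center $\zeta$ and radius $r$. By the Koebe distortion theorem \cite[Theorem 1.3]{Po}, every univalent function $\psi$ on $D(\zeta,r)$ satisfies
\[
\frac1{12}\le\frac{|\psi'(\xi)|}{|\psi'(\zeta)|}\le 12\qquad\text{for }|\xi-\zeta|\le \frac r2.
\]

\section{The trapping region $T$}\label{trap}

The aim of this section is to bound $|u_n|$ from below on the orbits of $J$.

\begin{definition}
We let
\begin{align*}
T&:=\{(z,w)\in\C^2:\ |zw|\le 100,\ \Re z\le 200,\ \Re w\le 200\},\\
E&:=\{(z,w)\in\C^2:\ |zw|\le 100,\ \Re w> 200\}.
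\end{align*}
\end{definition}

\begin{lemma}\label{forward}
We have $F(T)\subset T$. If $p\in T$, then $|v_{n+2}|\le 10^{-13}|v_n|$ for all $n\ge0$. In particular, $T\subset\Omega$.
\end{lemma}

\begin{proof}
Let $(z,w)\in T$ and $\tilde z:=\lambda ze^w$, so that $F(z,w)=(w,\tilde z)$. Then
\[
|\tilde z|\le\lambda e^{200}|z|\le 10^{-13}|z|,
\]
and hence $|w\tilde z|\le 100$. Moreover,
\[
\Re\tilde z=\lambda\Re z+\lambda\Re\big(z(e^w-1)\big)\le 200\lambda+\lambda e^{200}|zw|<1.
\]
Therefore $(w,\tilde z)\in T$, and the statement follows by induction.
\end{proof}

The set $E$ has a similar property for backward iteration.

\begin{lemma}\label{backward}
Let $(z,w)\in E$ and $(\tilde z,\tilde w):=F^{-2}(z,w)$. Then $(\tilde z,\tilde w)\in E$ and $\Re\tilde w\ge 2\Re w$.
\end{lemma}

\begin{proof}
We have $z=\lambda\tilde ze^{\tilde w}$ and $w=\lambda\tilde we^{z}$, whence
\[
\lambda\tilde w=we^{-z},\qquad \tilde z\tilde w=\lambda^{-2}zw\,e^{-z}e^{-\tilde w}.
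\]
Since $|zw|\le 100$ and $|w|>200$, we have $|z|\le 1/2$. Thus
\[
|\lambda\tilde w-w|=|w|\,|e^{-z}-1|\le |zw|\,e^{1/2}<165,
\]
and so
\[
\lambda\Re\tilde w>\Re w-165>\max\Big\{35,\ \frac{\Re w}{6}\Big\}.
\]
This gives $\Re\tilde w\ge2\Re w$. It also gives
\[
|\tilde z\tilde w|\le 165\,\lambda^{-2}e^{-35/\lambda}\le\frac{330}{35^2}<1.
\]
Hence $(\tilde z,\tilde w)\in E$.
\end{proof}

The two lemmas together yield the estimate on which the rest of the proof depends.

\begin{proposition}\label{large-u}
If $p\in J$, then $|u_n|>100$ for all sufficiently large $n$.
\end{proposition}

\begin{proof}
Suppose that $F^n(p)\in E$, and write $n=2m+r$ with $r\in\{0,1\}$. Applying Lemma \ref{backward} $m$ times, we get $\Re v_{r+1}\ge 200\cdot 2^m$. This bounds $m$ in terms of $p$. Hence there is $n_0$ such that $F^n(p)\notin E$ for all $n\ge n_0$.

Assume that $|u_n|\le 100$ for some $n\ge n_0$. Since $F^n(p)\notin E$, we have $\Re v_{n+1}\le 200$, and therefore
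\[
|u_{n+1}|\le\lambda e^{200}|u_n|\le 100.
\]
Since $F^{n+1}(p)\notin E$, we also have $\Re v_{n+2}\le 200$. Thus $F^{n+1}(p)\in T$. By Lemma \ref{forward} it follows that $p\in\Omega$, a contradiction.
\end{proof}

Consider the Borel set
\[
J_0:=\{p\in J:\ |u_n|>100\text{ for all }n\ge0\}.
\]
By Proposition \ref{large-u},
\begin{equation}\label{union}
J=\bigcup_{n\ge0}F^{-n}(J_0).
\end{equation}

\section{Inverse branches on complex lines}\label{branches}

Fix $z\in\C^*$ and a value of $\log z$. We define entire functions of $t\in\C$ by
\begin{equation}\label{xn}
x_0:=\log z,\qquad x_1:=t,\qquad x_{n+1}:=x_{n-1}+e^{x_n}+\log\lambda\quad(n\ge1).
\end{equation}
The orbit of $(z,e^t)$ is given by $v_n=e^{x_n(t)}$, and we regard $v_n$ and $u_n$ as functions of $t$. Differentiating \eqref{xn}, we obtain
\begin{equation}\label{linear}
x_0'=0,\qquad x_1'=1,\qquad x_{n+1}'=x_{n-1}'+v_nx_n'.
\end{equation}

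\begin{lemma}\label{cone}
Let $n\ge1$, and let $t\in\C$ be a point where $|u_j|\ge30$ for $1\le j<n$. Then, at $t$, the derivatives $x_1',\dots,x_{n+1}'$ are non-zero and
\begin{equation}\label{sj}
x_{j+1}'=s_jv_jx_j'\quad\text{with}\quad |s_j-1|\le\frac1{20},\qquad 1\le j\le n.
\end{equation}
If in addition $|v_n|\ge 30$ at $t$, then
\begin{equation}\label{dominate}
|x_{n+1}'|\ge 27^{n/2}\qquad\text{and}\qquad |x_{n+1}'|\ge 27\,|x_j'|\quad\text{for }1\le j\le n.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{linear}, the identity \eqref{sj} holds for $j=1$ with $s_1=1$. Let $2\le j\le n$, and assume that it holds for $j-1$. Then $x_{j-1}'=x_j'/(s_{j-1}v_{j-1})$, so that
\[
x_{j+1}'=\Big(1+\frac1{s_{j-1}u_{j-1}}\Big)v_jx_j'.
\]
Since $|s_{j-1}u_{j-1}|\ge\frac{19}{20}\cdot30>20$, we obtain \eqref{sj} for $j$. No $v_j$ vanishes, so no derivative in the statement does.

It follows that
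\begin{equation}\label{two-steps}
|x_{j+2}'|=|s_js_{j+1}u_j|\,|x_j'|\ge\Big(\frac{19}{20}\Big)^2\cdot 30\,|x_j'|\ge27\,|x_j'|,\qquad 1\le j<n.
\end{equation}
If $|v_n|\ge30$, then also $|x_{n+1}'|\ge27|x_n'|$. Any index $1\le j\le n$ is joined to $n+1$ by steps of length two, followed if necessary by the step from $n$ to $n+1$. Each step gains a factor of at least $27$, and for $j=1$ there are at least $n/2$ steps. This proves \eqref{dominate}.
\end{proof}

We can now invert $x_{n+1}$ on a disc whose radius does not depend on $n$.

\begin{proposition}\label{inverse}
Let $n\ge1$, and let $t_0\in\C$ satisfy $|u_j(t_0)|\ge100$ for $1\le j<n$ and $|v_n(t_0)|\ge100$. Set $\zeta_0:=x_{n+1}(t_0)$. Then there is a univalent function $\psi$ on $D(\zeta_0,10)$ such that $\psi(\zeta_0)=t_0$, $x_{n+1}\circ\psi={\rm id}$, $|\psi'|\le27^{-n/2}$, and
\begin{equation}\label{stay}
|x_j\circ\psi-x_j(t_0)|<\frac12,\qquad 1\le j\le n.
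\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{cone}, $x_{n+1}'(t_0)\ne0$. Hence $x_{n+1}$ has an inverse branch $\psi$ near $\zeta_0$ with $\psi(\zeta_0)=t_0$. Let $r\in(0,10]$ be the largest radius such that $\psi$ extends holomorphically to $D(\zeta_0,r)$ and satisfies \eqref{stay} there. The identity $x_{n+1}\circ\psi={\rm id}$ holds on this disc, so $\psi$ is univalent.

By \eqref{stay}, on $\psi(D(\zeta_0,r))$ we have
\begin{equation}\label{persist}
|u_j|\ge\frac{100}{e}>30\quad(1\le j<n),\qquad |v_n|\ge\frac{100}{\sqrt e}>30.
\end{equation}
Thus \eqref{dominate} gives $|\psi'|\le 27^{-n/2}$ and $|(x_j\circ\psi)'|\le1/27$ for $1\le j\le n$. Integrating along radii,
\begin{equation}\label{better}
|x_j\circ\psi-x_j(t_0)|\le\frac{10}{27}<\frac12\qquad\text{on }D(\zeta_0,r).
\end{equation}

It remains to show that $r=10$. Since $\psi$ is Lipschitz, it extends continuously to the closed disc, and \eqref{persist} and \eqref{better} still hold on the boundary circle. By Lemma \ref{cone}, $x_{n+1}'(\psi(\zeta))\neq0$ for every $\zeta$ on that circle. The local inverse of $x_{n+1}$ sending $\zeta$ to $\psi(\zeta)$ therefore continues $\psi$ across $\zeta$. Hence $\psi$ is holomorphic on a larger disc, and by \eqref{better} it satisfies \eqref{stay} on a slightly larger disc. This is impossible if $r<10$.
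\end{proof}

\section{The volume of the Julia set}\label{volume}

We first select the times at which Proposition \ref{inverse} will be applied.

\begin{definition}
An integer $n\ge1$ is a {\sl good time} for $p\in\C^2$ if $|v_n|\ge100$ and $|v_{n+1}|\ge|v_n|/2$.
\end{definition}

\begin{lemma}\label{good}
Every $p\in J$ has infinitely many good times.
\end{lemma}

\begin{proof}
Set $m_n:=\max\{|v_{n-1}|,|v_n|\}$, and suppose that $n$ is not a good time. If $|v_n|\ge100$, then $|v_{n+1}|<|v_n|/2$. If $|v_n|<100$, then
\[
|v_{n+1}|\le\lambda e^{100}|v_{n-1}|\le|v_{n-1}|/2.
\]
In both cases $|v_{n+1}|\le m_n/2$. If there were only finitely many good times, we would thus have $m_{n+1}\le m_n$ and $m_{n+2}\le m_n/2$ for all large $n$. Then $v_n\to0$, that is, $p\in\Omega$.
\end{proof}

Each good time produces a hole in the Julia set.

\begin{lemma}\label{hole}
There is an absolute constant $\kappa>0$ with the following property. Let $(z,e^{t_0})\in J_0$, and let $n$ be a good time for this point. Then there is $0<\rho\le48\cdot27^{-n/2}$ such that
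\[
{\rm Area}\,\{t\in D(t_0,\rho):\ (z,e^t)\in\Omega\}\ \ge\ \kappa\,\pi\rho^2.
\]
\end{lemma}

\begin{proof}
The hypotheses of Proposition \ref{inverse} hold. Let $\zeta_0$ and $\psi$ be given by that proposition, and set $R:=|v_{n+1}(t_0)|=e^{\Re\zeta_0}$. Since $n$ is a good time, $|v_n(t_0)|\le2R$. Choose $\zeta_1$ with $e^{\zeta_1}=-R$ and $|\zeta_1-\zeta_0|\le\pi$. Then $D(\zeta_1,1/2)\subset D(\zeta_0,4)$.

Let $t=\psi(\zeta_1+\eta)$ with $|\eta|<1/2$. Then $v_{n+1}(t)=-Re^{\eta}$, and
\[
\Re e^\eta\ge e^{-1/2}\cos(1/2)>1/2.
\]
Using also \eqref{stay}, we obtain at $t$
\[
\Re v_{n+1}\le-\frac R2,\qquad |v_{n+1}|\le2R,\qquad |v_n|\le 2e^{1/2}R\le 4R.
\]
Consequently,
\[
|v_{n+2}|\le4\lambda Re^{-R/2}\le8\lambda,\qquad |u_{n+1}|\le8\lambda R^2e^{-R/2}\le64\lambda.
\]
Thus $F^{n+1}(z,e^t)\in T$, and $(z,e^t)\in\Omega$ by Lemma \ref{forward}.

Set $\delta:=|\psi'(\zeta_0)|\le27^{-n/2}$. By the distortion theorem, $\delta/12\le|\psi'|\le12\delta$ on $D(\zeta_0,4)$. Hence $\psi(D(\zeta_1,1/2))$ is contained in $D(t_0,48\delta)$ and has area at least $\pi(\delta/24)^2$. The statement follows with $\rho:=48\delta$ and $\kappa:=(24\cdot48)^{-2}$.
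\end{proof}

\begin{proposition}\label{null}
The set $J$ has Lebesgue measure zero.
\end{proposition}

\begin{proof}
Fix $z\in\C^*$, and let $A_z:=\{t\in\C:(z,e^t)\in J_0\}$. By Lemmas \ref{good} and \ref{hole}, every point of $A_z$ is the center of arbitrarily small discs in which $A_z$ occupies at most the fraction $1-\kappa$ of the area. So no point of $A_z$ is a density point of $A_z$. By the Lebesgue density theorem, $A_z$ has area zero.

Since $J_0\subset(\C^*)^2$, all the slices $J_0\cap(\{z\}\times\C)$ have area zero. By Fubini's theorem $J_0$ is a null set, and by \eqref{union} so is $J$.
\end{proof}

\section{The Hausdorff dimension of the Julia set}\label{dimension}

We use the following special case of McMullen's lower bound \cite[Proposition 2.2]{Mc}.

\begin{lemma}\label{McM}
For $n\ge1$, let $\mathcal P_n$ be a non-empty finite family of pairwise disjoint compact subsets of $\C$ of positive area, such that each member of $\mathcal P_{n+1}$ lies in a member of $\mathcal P_n$. Assume that there are $\Delta>0$ and $d_n\to0$ such that every $P\in\mathcal P_n$ has diameter at most $d_n$, and the members of $\mathcal P_{n+1}$ cover at least the fraction $\Delta$ of the area of $P$. Then
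\[
\dim_H\ \bigcap_{n\ge1}\ \bigcup_{P\in\mathcal P_n}P\ \ge\ 2-\limsup_{n\to\infty}\frac{n\,|\log\Delta|}{|\log d_n|}.
\]
\end{lemma}

\begin{proposition}\label{dim4}
The set $J$ has Hausdorff dimension $4$.
\end{proposition}

\begin{proof}
Fix $z$ with $|z|\ge1$, and let $x_n$ be the functions \eqref{xn}. Let $\Gamma:=3\Z+2\pi i\Z$, and choose $m\in3\Z$ with $m\ge10$ and $e^m\ge2|\log\lambda|$. By a {\sl cell of level} $n$ we mean a holomorphic function $\psi$ on a disc $D(\zeta,1)$, with $\zeta\in\Gamma$ and $\Re\zeta\ge m+n-1$, such that
\[
x_n\circ\psi={\rm id}\qquad\text{and}\qquad \Re(x_j\circ\psi)\ge m+j-2\quad(1\le j\le n).
\]
Every cell is univalent, and the identity on $D(m,1)$ is a cell of level $1$.

Let $\psi$ be a cell of level $n$ on $D(\zeta,1)$. Set $A:=e^{\zeta}=e^{\Re\zeta}$ and $Y:=x_{n+1}\circ\psi$. Lemma \ref{cone} applies at every point in the image of $\psi$, and it gives $Y'(\xi)=s_ne^\xi$ with $|s_n-1|\le1/20$. Hence, for $|\xi-\zeta|\le1/4$,
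\[
\Big|\frac{Y'(\xi)}{A}-1\Big|\le\frac{21}{20}\big(e^{1/4}-1\big)+\frac1{20}<\frac12.
\]
It follows that $Y$ is injective on $D(\zeta,1/4)$, that $A/2\le|Y'|\le3A/2$ there, and that the image of this disc contains $D':=D(Y(\zeta),A/8)$. Since $\Re x_{n-1}(\psi(\zeta))\ge0$, the recursion \eqref{xn} yields
\[
\Re Y(\zeta)\ge A+\log\lambda\ge A/2.
\]
So every point of $D'$ has real part at least $3A/8\ge\Re\zeta+1$. Therefore, whenever $\zeta'\in\Gamma$ and $D(\zeta',1)\subset D'$, the restriction of $\psi\circ Y^{-1}$ to $D(\zeta',1)$ is a cell of level $n+1$. We call it a {\sl child} of $\psi$. As $A\ge e^{10}$, there are at least $cA^2$ children, with $c>0$ an absolute constant.

Starting from the identity on $D(m,1)$ and taking children repeatedly, we obtain finitely many cells at each level $n$. Let $\mathcal P_n$ be the family of the corresponding sets $\psi\big(\overline{D(\zeta,1/4)}\big)$. These families are nested, and each consists of pairwise disjoint sets.

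In the notation above, the preimages under $Y$ of the discs $\overline{D(\zeta',1/4)}$ cover at least the fraction $4c/9$ of $D(\zeta,1/4)$. By the distortion theorem, the area condition of Lemma \ref{McM} holds with $\Delta:=12^{-4}\cdot4c/9$. Moreover, by the chain rule, our cells of level $n$ satisfy
\[
|\psi'|\le\prod_{j=1}^{n-1}2e^{-(m+j-1)}\le e^{-n(n-1)/2}=:d_n.
\]
Thus Lemma \ref{McM} gives a compact set $K\subset D(m,1)$ of Hausdorff dimension $2$, on which $\Re x_n\ge m+n-2$ for all $n$. For $t\in K$ the orbit of $(z,e^t)$ tends to infinity, so $(z,e^t)\in J$.

We have shown that $J\cap(\{z\}\times\C)$ has dimension $2$ whenever $|z|\ge1$. If $\dim_HJ<4$, then $\mathcal H^{s+2}(J)=0$ for some $0<s<2$. By the slicing inequality \cite[Theorem 7.7]{Ma}, almost every slice $J\cap(\{z\}\times\C)$ would then have zero $\mathcal H^s$-measure, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{explicit} and of Corollary \ref{torus}}

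\begin{proof}[Proof of Theorem \ref{explicit}]
Let $F$ be given by \eqref{Fd}, and set
\[
G(z,w):=(w,\lambda^dze^w),\qquad \Pi(z,w):=(d\,z^d,\ d\,w^d).
\]
Then $\Pi\circ F=G\circ\Pi$, and the previous sections apply to $G$. An orbit of $F$ tends to the origin if and only if its image under $\Pi$ does. Hence $\C^2\setminus\Omega=\Pi^{-1}(J)$, where $J\subset(\C^*)^2$ is the complement of the basin of $G$.

The map $\Pi$ restricts to a finite holomorphic covering of $(\C^*)^2$. By Propositions \ref{null} and \ref{dim4}, the set $\C^2\setminus\Omega$ therefore has measure zero and Hausdorff dimension $4$. In particular, $\Omega$ is proper and dense.

The basin is contained in the Fatou set. Conversely, let $U$ be an open set on which the iterates are normal. Any limit map of a subsequence $F^{n_j}$, with $n_j\to\infty$, is continuous and vanishes on the dense subset $U\cap\Omega$. So it vanishes on $U$, and $U\subset\Omega$. Thus $\Omega$ is the Fatou set, and all three statements are proved.
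\end{proof}

\begin{proof}[Proof of Corollary \ref{torus}]
Take $d=1$ and $0<\lambda\le10^{-100}$. Since $T$ is a neighborhood of the origin, Lemma \ref{forward} shows that $\sum_n|v_n|$ converges locally uniformly on $\Omega$. Hence the maps $\lambda^{-n}F^{2n}$ converge locally uniformly on $\Omega$ to
\[
\Psi(z,w):=\Big(z\exp\sum_{j\ge0}v_{2j+1},\ \ w\exp\sum_{j\ge1}v_{2j}\Big).
\]
We have $\Psi\circ F^2=\lambda\Psi$ and $d\Psi_0={\rm id}$. Every orbit in $\Omega$ eventually stays in a neighborhood of the origin on which $\Psi$ is injective, so $\Psi$ is injective on $\Omega$. The image of $\Psi$ contains a neighborhood of the origin and is invariant under multiplication by $\lambda^{-1}$, so it is $\C^2$.

By the formula above, $\Psi$ maps $\Omega\cap(\C^*)^2$ onto $(\C^*)^2$. Since $F^*\omega=-\omega$, each map $\lambda^{-n}F^{2n}$ preserves $\omega$, and so does $\Psi$. The restriction $\Phi$ of $\Psi^{-1}$ to $(\C^*)^2$ omits exactly the set $J$, and thus has the required properties.
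\end{proof}

\begin{remark}
For $d=1$, every periodic point $p\neq0$ of $F$ is a saddle. Indeed, $p\in J_0$ by Proposition \ref{large-u}, and \eqref{two-steps} gives $|x_{2n+1}'|\ge27^n$ for all $n$. So one multiplier of $p$ has modulus greater than $1$. Since $F^*\omega=-\omega$, the product of the two multipliers is $\pm1$.
\end{remark}

\section{The case $k\ge3$}

Theorem \ref{explicit} proves Theorem \ref{main} for $k=2$. For $k\ge3$, let $F$ and $\Omega$ be as in Theorem \ref{explicit}, and consider the automorphism
\[
(z,w,y)\longmapsto\Big(F(z,w),\ \frac y2\Big),\qquad (z,w)\in\C^2,\quad y\in\C^{k-2}.
\]
The origin is an attracting fixed point, and its basin is $\Omega\times\C^{k-2}$. The complement of this basin is $(\C^2\setminus\Omega)\times\C^{k-2}$. It is non-empty and has Lebesgue measure zero, which completes the proof of Theorem \ref{main}. As in dimension two, this complement is the Julia set, because the basin is dense. Its Hausdorff dimension is $4+2(k-2)=2k$.

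\begin{thebibliography}{99}

\bibitem{ABFP} L. Arosio, A. M. Benini, J. E. Forn\ae ss and H. Peters, {\sl A holomorphic automorphism of $\C^2$ with a dense proper basin of attraction}, arXiv:2612.23423 (2026).

\bibitem{EL} A. E. Eremenko and M. Yu. Lyubich, {\sl Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier (Grenoble) {\bf 42} (1992), 989--1020.

\bibitem{FS} J. E. Forn\ae ss and N. Sibony, {\sl Complex dynamics in higher dimension}, in: Several Complex Variables, MSRI Publ. {\bf 37}, Cambridge Univ. Press, 1999, 273--296.

\bibitem{FM} S. Friedland and J. Milnor, {\sl Dynamical properties of plane polynomial automorphisms}, Ergodic Theory Dynam. Systems {\bf 9} (1989), 67--99.

\bibitem{Ma} P. Mattila, {\sl Geometry of Sets and Measures in Euclidean Spaces}, Cambridge Univ. Press, 1995.

\bibitem{Mc} C. McMullen, {\sl Area and Hausdorff dimension of Julia sets of entire functions}, Trans. Amer. Math. Soc. {\bf 300} (1987), 329--342.

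\bibitem{PVW} H. Peters, L. R. Vivas and E. F. Wold, {\sl Attracting basins of volume preserving automorphisms of $\C^k$}, Internat. J. Math. {\bf 19} (2008), 801--810.

\bibitem{Po} Ch. Pommerenke, {\sl Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{RR} J.-P. Rosay and W. Rudin, {\sl Holomorphic maps from $\C^n$ to $\C^n$}, Trans. Amer. Math. Soc. {\bf 310} (1988), 47--86.

\bibitem{St} S. Sternberg, {\sl Local contractions and a theorem of Poincar\'e}, Amer. J. Math. {\bf 79} (1957), 809--824.

\bibitem{Wa} H. S. Wall, {\sl Analytic Theory of Continued Fractions}, Van Nostrand, 1948.

\bibitem{Wo} E. F. Wold, {\sl Fatou--Bieberbach domains}, Internat. J. Math. {\bf 16} (2005), 1119--1130.

\end{thebibliography}

\end{document}
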